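\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\frakh}{\mathfrak{h}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem{thmm}{Theorem}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\begin{center}
\Large\textbf{Irreducibility of partition functions associated to holomorphic and lattice vertex operator algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 5ex

\begin{small}
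\noindent
\textbf{Abstract}: We determine how the partition function of a unitary holomorphic vertex operator algebra factors on the moduli space of curves of large genus. Its divisor is reduced and irreducible precisely when the algebra is not a tensor product, and every modular form which divides it is, up to a constant, the partition function of a tensor factor. This proves the geometrization conjecture of Carpi and Codogni for divisors of unitary partition functions. It also shows that the theta series of an indecomposable even unimodular lattice remains irreducible on the Jacobian locus in large genus.
\end{small}

\section{Introduction}

Our aim is to find all factorizations of the higher genus partition functions of a unitary holomorphic vertex operator algebra (VOA).

Let $V$ be a holomorphic VOA of central charge $c$; our conventions are in Section 2.1. Its character is
\[
\chi(\tau)=\tr_V q^{L(0)-c/24},\qquad q=e^{2\pi i\tau},
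\]
and $\eta(\tau)^c\chi(\tau)$ is a modular form of weight $c/2$ on $SL(2,\Z)$ \cite{Zh}. This form has an analogue in every genus. Let $\Mb_g$ be the moduli stack of stable curves and $\lambda$ the Hodge line bundle. A section of $\lambda^k$ is called a \emph{Teichm\"uller modular form} of weight $k$. The genus $g$ \emph{partition function} $Z_{V,g}$ is such a form, of weight $c/2$ \cite{CC}. For example, if $V_L$ is the VOA of a positive-definite even unimodular lattice $L$, then $Z_{V_L,g}$ is the Siegel theta series $\theta_L^{(g)}$ evaluated on Jacobians.

Friedan and Shenker \cite{FS} proposed to describe a conformal field theory entirely by its partition functions. One would then like to see the algebraic structure of $V$ in the geometry of these forms. Gaberdiel and Volpato \cite{GV} extracted the current algebra from their expansions at the boundary, and Carpi and Codogni \cite{CC} developed the theory for general holomorphic VOAs. We consider the simplest operation, the tensor product. One has
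\[
Z_{U\otimes U',g}=Z_{U,g}\,Z_{U',g},
\]
and the problem is whether every factorization of a partition function arises in this way.

In small genus it does not. In genus one, every modular form of positive weight is a product of forms of weight at most $12$. A more serious example is the indecomposable lattice $D_{16}^+$. Its theta series is the square of that of $E_8$ on $\M_g$ for all $g\leq 4$, the difference in genus four being a multiple of the Schottky form \cite{I}. Our first result says that such coincidences stop. Call a unitary holomorphic VOA $V\neq\C$ \emph{indecomposable} if it is not the tensor product of two unitary holomorphic VOAs different from $\C$.

\begin{thmm}\label{thmm1}
Let $V$ be an indecomposable unitary holomorphic VOA. There is an integer $g_0$ such that, for all $g\geq g_0$, the divisor of $Z_{V,g}$ on $\M_g$ is reduced and irreducible.
\end{thmm}

The value of a partition function at a nodal curve is the product of its values at the components of the normalization. We call any sequence $(F_g)$ of Teichm\"uller modular forms with this property \emph{multiplicative}; the term in \cite{CC} is group-like. The geometrization conjecture \cite[Conjecture 10.6]{CC} asserts that every such sequence of positive weight divisible by $4$ comes from a holomorphic VOA. Part (b) below proves this for all sequences which divide the partition functions of a unitary holomorphic VOA.

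\begin{thmm}\label{thmm2}
Let $V$ be a unitary holomorphic VOA, and write $V=V^1\otimes\cdots\otimes V^n$ with each $V^i$ indecomposable.

(a) Let $g$ be sufficiently large, and let $F$ be a nonzero Teichm\"uller modular form of genus $g$, all of whose zeros in $\M_g$ are zeros of $Z_{V,g}$. Then $F$ is a constant multiple of $\prod_i Z_{V^i,g}^{\,m_i}$ for some integers $m_i\geq 0$.

(b) Let $(F_g)_{g\geq0}$ be a multiplicative sequence such that $F_g$ divides $Z_{V,g}$ for every $g$. Then there is a subset $I$ of $\{1,\dots,n\}$ such that $F_g=Z_{U,g}$ for every $g$, where $U=\bigotimes_{i\in I}V^i$.
\end{thmm}

We make no claim about the conjecture for other sequences. Unitarity is used in an essential way, and we do not obtain an explicit value of $g_0$.

For lattices the results can be stated without VOAs. Freitag \cite{F} proved that the ring of stable Siegel modular forms is a polynomial ring in the theta series of the indecomposable even unimodular lattices. In particular, in large genus these series do not factor as Siegel modular forms. Codogni and Shepherd-Barron \cite{CS} proved that no nonzero stable form vanishes on all Jacobians. These theorems leave open whether theta series acquire new factors, or common components, on the Jacobian locus, as happens for $D_{16}^+$ and $E_8$ in genus four.

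\begin{thmm}\label{thmm3}
Let $L$ and $M$ be positive-definite even unimodular lattices of positive rank, and let $g$ be sufficiently large.

(a) The divisor of $\theta_L^{(g)}$ on $\M_g$ is reduced and irreducible if, and only if, $L$ is indecomposable.

(b) The quotient $\theta_L^{(g)}/\theta_M^{(g)}$ is holomorphic on $\M_g$ if, and only if, $M$ is isometric to an orthogonal summand of $L$.

(c) If $M$ is indecomposable and is not isometric to an orthogonal summand of $L$, there is a smooth curve of genus $g$ at whose Jacobian $\theta_M^{(g)}$ vanishes and $\theta_L^{(g)}$ does not.
\end{thmm}

The proof of Theorem \ref{thmm1} is carried out with trace functions of genus one. We sew many tori together, so that the Taylor coefficients of $Z_{V,g}$ become contractions of trace functions. Suppose that $Z_{V,g}=FF'$. There is then a torus at which $F$ vanishes and a torus at which $F'$ vanishes. By a Leibniz rule, the product of the trace functions of these two tori is orthogonal to every \emph{connected} contraction of cumulants of trace functions. On the other hand, when $V$ is indecomposable we show that the connected contractions already span the disconnected ones. The product is then orthogonal to its own complex conjugate, which unitarity forbids.

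\section{Vertex operator algebras and partition functions}

This section collects the known results on trace functions, partition functions and sewing which we need, together with a few immediate consequences.

\subsection{Trace functions of genus one}

We write $Y(a,z)=\sum_n a(n)z^{-n-1}$, and $o(a)=a(n-1)$ for $a\in V_n$. By a \emph{holomorphic} VOA we mean a simple, rational, $C_2$-cofinite VOA $V=\bigoplus_{n\geq0}V_n$ with $V_0=\C\unit$ whose only irreducible module is $V$. Then $c\in8\Z$, $L(1)V_1=0$, and $V$ has a unique invariant bilinear form with $(\unit,\unit)=1$. It is \emph{unitary} if it has a real form $V_\R$, containing $\unit$ and $\omega$, on which this form is positive-definite \cite{DL}. Vectors of $V_\R$, and subspaces spanned by such vectors, are called real. Until Section 5, $V\neq\C$ is unitary and holomorphic. Then $c\geq 8$, so $V$ is a finite tensor product of indecomposable algebras.

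\begin{lemma}\label{positive}
For $n\geq1$, the bilinear form on $V_n$ defined by
\[
b_n(x,y)\unit=(-1)^nx(2n-1)y
\]
is symmetric, and it is positive-definite on real vectors.
\end{lemma}

\begin{proof}
The space $V_n$ is the direct sum of the spaces $L(-1)^jQ_h$ with $h+j=n$ and $h\geq1$, where $Q_h=V_h\cap\ker L(1)$. For $x\in Q_h$ and $y\in Q_{h'}$, invariance of the form gives
\[
(\unit,Y(x,z)Y(y,w)\unit)=(-1)^h\delta_{h,h'}(x,y)(z-w)^{-2h}.
\]
Differentiation shows that the summands are orthogonal for $b_n$, and that
\[
b_n(L(-1)^jx,L(-1)^jy)=2h(2h+1)\cdots(2h+2j-1)\,(x,y)
\]
for $x,y\in Q_h$.
\end{proof}

Let $R$ be Zhu's isomorphism from $V$ to the VOA with vertex operators $Y(e^{zL(0)}a,e^z-1)$. It has the form $\exp(\sum_{n>0}r_nL(n))$ with rational $r_n$, and $R\omega=\omega-\frac{c}{24}\unit$. For $\tau$ in the upper half-plane $H$, put $X_\tau=\C/2\pi i(\Z+\tau\Z)$ and
\[
T_\tau(a_1,z_1;\dots;a_r,z_r)=\tr_V\Big(\prod_{j=1}^rY(e^{z_jL(0)}Ra_j,e^{z_j})\Big)q^{L(0)-c/24}.
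\]
For $r=1$ this does not depend on $z_1$, and we write $T_\tau(a)$.

\begin{proposition}[\cite{Zh}; see also \cite{DLM}]\label{zhu}
(a) The trace converges for $|qe^{z_1}|<|e^{z_r}|<\dots<|e^{z_1}|$. It extends to a holomorphic function of $\tau\in H$ and of distinct points $z_j\in X_\tau$, symmetric in the pairs $(a_j,z_j)$. Its Laurent expansion at $z=w$ is
\begin{equation}\label{ope}
T_\tau(a,z;a',w;\dots)=\sum_nT_\tau(a(n)a',w;\dots)(z-w)^{-n-1}.
\end{equation}

(b) For $a\in V_n$, the function $T_\tau(a)$ transforms under $SL(2,\Z)$ with weight $n$ and with a character independent of $a$ and $n$.

(c) Let $E_2=-\frac1{12}+2\sum_{n\geq1}\sigma_1(n)q^n$. For $a\in V_1$,
\[
\tr_V o(a)^2q^{L(0)-c/24}=T_\tau(a(-1)a)-E_2(\tau)T_\tau(a(1)a).
\]
\end{proposition}

Two further properties follow from the definition. First,
\begin{equation}\label{real}
\overline{T_\tau(a_1,z_1;\dots;a_r,z_r)}=T_{-\bar\tau}(\bar a_1,\bar z_1;\dots;\bar a_r,\bar z_r).
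\end{equation}
Second, if each $z_j$ is averaged over a vertical segment of length $2\pi$ in the domain of convergence, then $T_\tau(a_1,z_1;\dots;a_r,z_r)$ becomes
\begin{equation}\label{modes}
\tr_V o(Ra_1)\cdots o(Ra_r)q^{L(0)-c/24}.
\end{equation}

\begin{lemma}\label{nonzero}
For each $\tau\in H$ there is $r\geq1$ such that $T_\tau(\omega,z_1;\dots;\omega,z_r)$ is not identically zero in the $z_j$.
\end{lemma}

\begin{proof}
By (\ref{modes}), its average is $(q\,d/dq)^r\chi(\tau)$, and $\chi$ is not constant.
\end{proof}

\subsection{Partition functions of higher genus}

We take $\Mb_1$ to mean $\Mb_{1,1}$, and $\Mb_0$ to be a point. Every section of $\lambda^k$ on $\Mb_{g,n}$ is pulled back from $\Mb_g$. The fibre of $\lambda^2$ at a nodal curve is canonically identified with its fibre at the curve obtained by normalizing a node. For a non-separating node this identification uses the period around the node.

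Let $k$ be even and $G\leq\infty$. A sequence $F_g\in H^0(\Mb_g,\lambda^k)$, defined for $g\leq G$, is \emph{multiplicative} if $F_0=1$ and the following conditions hold.
\begin{itemize}
\item[(i)] The pull-back of $F_g$ to $\Mb_{g-1,2}$ is $F_{g-1}$. For $g=1$ this means that $F_1$ has constant term $1$.
\item[(ii)] The pull-back of $F_g$ to $\Mb_{h,1}\times\Mb_{g-h,1}$ is $F_h\otimes F_{g-h}$ for $0<h<g$.
\end{itemize}
Such forms take the value $1$ at curves whose components are all rational. In particular they do not vanish identically on any boundary divisor.

\begin{proposition}[\cite{DGT1}, \cite{DGT2}, \cite{CC}]\label{partition}
The coinvariants of $V$ form a line bundle on $\Mb_g$ isomorphic to $\lambda^{c/2}$. The isomorphisms can be normalized so that the images $Z_{V,g}$ of the vacuum form a multiplicative sequence. One has $Z_{V,1}=\eta^c\chi$ and $Z_{U\otimes U',g}=Z_{U,g}Z_{U',g}$. For a lattice VOA, $Z_{V_L,g}=\theta^{(g)}_L$.
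\end{proposition}

For the last formula see also \cite{TW}. We shall also use the fact that, for $g\geq3$, the Picard group of the stack $\Mb_g$ is freely generated by $\lambda$ and the boundary classes $\delta_i$, $0\leq i\leq g/2$ \cite{AC}.

\subsection{Sewing tori}

A \emph{diagram} $\Gamma$ is a finite graph, not necessarily connected, with a point $\tau_v\in H$ for each vertex $v$ and distinct points of $X_{\tau_v}$ for the half-edges at $v$. For each edge $e$, with ends $p$ and $p'$, we join the tori by the relation $(z-p)(z'-p')=\eps_e$. For small $\eps=(\eps_e)$ this gives a curve $C_\Gamma(\eps)$. The \emph{genus} of $\Gamma$ is the sum of the arithmetic genera of the connected components of this curve.

A \emph{system} $F$, defined up to genus $G$, assigns to each diagram $\Gamma$ of genus at most $G$ a formal power series $F_\Gamma(\eps)$. We require that the coefficients be holomorphic in the $\tau_v$ and in the marked points, and that
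\begin{equation}\label{system}
F_\Gamma|_{\eps_e=0}=F_{\Gamma-e},\qquad F_{\Gamma\sqcup\Gamma'}=F_\Gamma F_{\Gamma'}.
\end{equation}
Here $\Gamma-e$ is obtained by deleting the edge $e$ and keeping all vertices. We write $F(\tau)$ for the value on one vertex without edges. A product of systems is a system, and so is $1/F$ if $F(\tau)$ has no zero in $H$.

There are two sources of systems. The cycles $2\pi i[0,1]$ on the tori and small circles around the marked points span a lattice in the dual of the space of differentials of $C_\Gamma(\eps)$, and a basis of this lattice is a complex basis of that dual. Its determinant trivializes $\lambda^2$, compatibly with normalization of nodes. By (i) and (ii), a multiplicative sequence therefore defines a system. We denote by $Z$ the system defined by $(Z_{V,g})$.

Next let $\gamma_n=\sum u\otimes u$, the sum being over a real orthonormal basis of $V_n$. Place $T_{\tau_v}$ at each vertex of $\Gamma$ and $\sum_n\eps_e^n\gamma_n$ on each edge, and contract. The resulting series $S_\Gamma(\eps)$ form a system with $S(\tau)=\chi(\tau)$.

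\begin{proposition}\label{sewing}
There is a system $\rho$ with $\rho(\tau)=\eta(\tau)^c$ such that $Z=\rho S$.
\end{proposition}

\begin{proof}
The functions $T_\tau$ are conformal blocks on $X_\tau$, and they are nonzero by Lemma \ref{nonzero} and (\ref{ope}). We use the sewing and factorization theorems of \cite{DGT1}, with the convergence proved in \cite{G}. They state that contraction of a holomorphic family of blocks with the tensors $\sum_n\eps_e^n\gamma_n$ gives a holomorphic family of blocks on the sewn curves, and that nonzero blocks on the components give a nonzero block at $\eps=0$. The sewn block is therefore a local frame of the dual of the line bundle of coinvariants. Its value on the vacuum is $S_\Gamma$. Thus $Z_\Gamma$ and $S_\Gamma$ express the same section in two holomorphic frames, and $Z_\Gamma=\rho_\Gamma S_\Gamma$ with $\rho_\Gamma$ holomorphic.

Where no $\chi(\tau_v)$ vanishes, $\rho$ satisfies (\ref{system}) because $Z$ and $S$ do. By continuity it does so everywhere.
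\end{proof}

\section{Cumulants of trace functions}

We now attach to $V$ a finite-dimensional space $P$ and certain spaces $N_r$ of multilinear forms on $P$. The main point is that these forms are closed under tensor product when $V$ is indecomposable.

\subsection{Networks}

Let $\{u_i\}$ be a real orthonormal basis of $V_1$, and put
\begin{equation}\label{edge}
\xi_1=\gamma_1,\qquad \xi_2=\gamma_2-\frac12\sum_{i,j}u_j(-1)u_i\otimes u_j(-1)u_i.
\end{equation}
The reason for the correction in $\xi_2$ will appear in Lemma \ref{leibniz}. Let $P_1=V_1$, and let $P_2$ be the smallest subspace of $V_2$ with $\xi_2\in P_2\otimes P_2$. Then $P=P_1\oplus P_2$ is real, and $\xi=\xi_1+\xi_2$ is a real, symmetric, nondegenerate element of $P\otimes P$. Since $\gamma_2$ is nondegenerate,
\begin{equation}\label{span}
V_2=P_2+V_1(-1)V_1,
\end{equation}
where the last term is the span of the $x(-1)y$ with $x,y\in V_1$.

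Suppose that $\chi(\tau)\neq0$. The \emph{moments} at $\tau$ are the functions $m_\tau=T_\tau/\chi(\tau)$, and the \emph{cumulants} are
\begin{equation}\label{cumulant}
\kappa_\tau(a_1,z_1;\dots;a_r,z_r)=\sum_\pi\mu(\pi)\prod_{B\in\pi}m_\tau\big((a_j,z_j)_{j\in B}\big).
\end{equation}
Here $\pi$ runs over the partitions of $\{1,\dots,r\}$, $|\pi|$ is the number of blocks, and $\mu(\pi)=(-1)^{|\pi|-1}(|\pi|-1)!$. Conversely, a moment is the sum over $\pi$ of the products of the cumulants of the blocks \cite{LS}.

A \emph{network} with $r\geq1$ legs is a \emph{connected} finite graph with $r$ numbered free half-edges, called legs, and with the following data. Each edge and each leg has a type, $1$ or $2$. Each vertex $v$ carries a point $\tau_v\in H$ with $\chi(\tau_v)\neq0$, and distinct points of $X_{\tau_v}$ for its half-edges. Place $\kappa_{\tau_v}$ at $v$ and $\xi_n$ on each edge of type $n$, and contract. At a leg of type $n$, insert the component in $P_n$ of a vector of $P$. The result is an $r$-linear form on $P$. We let $N_r$ be the complex span of these forms.

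The space $N_r$ contains the restrictions to $P$ of all cumulants of order $r$. It is stable under permutation of the arguments and, by (\ref{real}), under complex conjugation. If we contract one or more arguments of an element of $N_r$ with arguments of an element of $N_{r'}$ by means of $\xi$, leaving at least one argument free, we again obtain a combination of networks.

The form $b=b_1\oplus b_2$ on $P$ lies in $N_2$. Indeed, on $P_n$ the form $(-1)^nb_n$ is the coefficient of $(z-w)^{-2n}$ in a cumulant of order two. We regard $\xi$ as a map $P^*\to P$ and $b$ as a map $P\to P^*$. By Lemma \ref{positive}, the tensor $\xi b\xi\in P\otimes P$ is real and positive-definite. Let $\beta$ be the bilinear form on $P$ inverse to it. Thus
\[
\xi b\xi=\sum_ie_i\otimes e_i
\]
for a real $\beta$-orthonormal basis $\{e_i\}$ of $P$. Contraction by means of this tensor will be called \emph{joining}. Since $b\in N_2$, joining two networks along one or more pairs of legs gives a combination of networks.

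The proof of the next lemma ends by playing the quasi-modularity of $E_2$ against the modularity of trace functions, as in \cite{DMN} and \cite{DM}.

\begin{lemma}\label{gauss}
There is $r\geq3$ with $N_r\neq0$.
\end{lemma}

\begin{proof}
Suppose that all cumulants of order at least $3$ vanish on $P$. Take $\tau$ purely imaginary. If $V_1=0$, then $\omega\in P$ by (\ref{span}); we put $a=\omega$ and $A=L(0)-c/24$. Otherwise we take a real vector $a\neq0$ in $V_1$ and put $A=i\,o(a)$. In both cases $A$ is self-adjoint on each $V_n$.

Give each eigenvalue of $A$ on $V_n$ a weight proportional to $q^n$ times its multiplicity. This defines a purely atomic probability distribution on $\R$. By (\ref{modes}), its moments are finite and its cumulants of order at least $3$ vanish. It therefore has the moments of a normal distribution or of a point mass. These are determined by their moments, and a normal distribution has no atoms. Hence $A$ is a scalar.

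This is absurd in the first case. In the second case $o(a)=0$, because $o(a)\unit=0$. As $a(1)a$ is a nonzero multiple of $\unit$, Proposition \ref{zhu}(c) gives
\[
E_2(\tau)=T_\tau(a(-1)a)/T_\tau(a(1)a).
\]
By Proposition \ref{zhu}(b), $E_2$ would then transform with weight $2$, which it does not.
\end{proof}

\subsection{Tensor decompositions}

\begin{proposition}\label{split}
Let $P=P'\oplus P''$, where $P'$ and $P''$ are nonzero, real and graded. Suppose that every cumulant with arguments in $P$ vanishes whenever one argument lies in $P'$ and another in $P''$. Then $V$ is decomposable.
\end{proposition}

\begin{proof}
Fix a purely imaginary $\tau$. By hypothesis, a moment with arguments in $P'\cup P''$ is the product of the moment of the arguments in $P'$ and the moment of those in $P''$. Let $A'$ and $A''$ be the vertex subalgebras generated by $P'$ and $P''$. By (\ref{ope}), the same factorization holds for arguments in $A'\cup A''$.

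We first show that $A'$ and $A''$ commute. Let $x\in P'$ and $y\in P''$ be real and homogeneous, and put $v=x(j)y$ with $j\geq0$. The function
\[
m_\tau(x,z;y,w;x,z';y,w')=m_\tau(x,z;x,z')\,m_\tau(y,w;y,w')
\]
has no pole at $z=w$. Applying (\ref{ope}) twice, we obtain $m_\tau(v,w;v,w')=0$. If $v$ has weight $0$, this gives $v=0$ at once. If $v$ has weight $n>0$, the coefficient of $(w-w')^{-2n}$ gives $b_n(v,v)=0$, so again $v=0$.

Next we split $\omega$. By (\ref{span}),
\[
\omega=\omega'+\omega''+\sum_ix_i(-1)y_i
\]
with real vectors $\omega'\in A'_2$, $\omega''\in A''_2$, $x_i\in P'_1$ and $y_i\in P''_1$. Apply $x(1)y(1)$, where $x\in P'_1$ and $y\in P''_1$. Skew-symmetry gives $y(1)\omega=y$, so the left side is annihilated, as are $\omega'$ and $\omega''$. Thus $\sum_ib_1(x,x_i)b_1(y,y_i)=0$ for all such $x$ and $y$. By Lemma \ref{positive} we have $\sum_ix_i\otimes y_i=0$, so $\omega=\omega'+\omega''$.

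For $j\geq0$ the operator $\omega'(j)$ agrees with $\omega(j)$ on $A'$, and similarly for $\omega''$. In particular $\omega'$ and $\omega''$ are nonzero. The real vector $v=L(1)\omega'=-L(1)\omega''$ lies in $A'\cap A''$, so $v(1)v=0$ and $v=0$. It follows that the modes $L'(n)$ of $\omega'$ and $L''(n)$ of $\omega''$ form commuting Virasoro algebras, and that $L'(-n)$ and $L''(-n)$ are their adjoints. Hence, for the Hermitian form of $V$,
\begin{equation}\label{norm}
\|L'(-1)v\|^2=\|L'(1)v\|^2+2(\bar v,L'(0)v).
\end{equation}
If $v$ were an eigenvector of $L'(0)$ with negative eigenvalue, then by (\ref{norm}) no vector $L'(1)^jv$ would vanish, which is impossible. So $L'(0)\geq0$, and (\ref{norm}) gives $\ker L'(0)=\ker L'(-1)$. The same holds for $L''$.

Let $V(s,t)$ be the joint eigenspace on which $L'(0)=s$ and $L''(0)=t$. Consider the probability distribution which gives $(s,t)$ a weight proportional to $q^{s+t}\dim V(s,t)$. The vectors $R\omega'-\omega'$ and $R\omega''-\omega''$ are multiples of $\unit$. So (\ref{modes}) shows that the mixed moments of $s$ and $t$ factor. Since $s,t\geq0$ and the character converges for all $|q|<1$, the moment generating function converges near the origin. Therefore $s$ and $t$ are independent. As $V(0,0)=\C\unit$, this gives
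\begin{equation}\label{dimension}
\dim V(s,t)=\dim V(s,0)\cdot\dim V(0,t).
\end{equation}

Put $V'=\ker L''(-1)=\bigoplus_sV(s,0)$ and $V''=\ker L'(-1)=\bigoplus_tV(0,t)$. These are the commutants of $\omega''$ and $\omega'$. They are commuting VOAs with Virasoro elements $\omega'$ and $\omega''$ \cite[Section 5]{FZ}, and they are unitary. The homomorphism
\[
V'\otimes V''\to V,\qquad x\otimes y\mapsto x(-1)y,
\]
preserves the normalized invariant forms, so it is injective. It is surjective by (\ref{dimension}).

Finally, the factors are holomorphic. They are simple because their invariant forms are nondegenerate. They are $C_2$-cofinite because $V/C_2(V)=V'/C_2(V')\otimes V''/C_2(V'')$. If $W$ is an admissible $V'$-module, then $W\otimes V''$ is a direct sum of copies of $V$, so $W$ is a direct sum of copies of $V'$. The same applies to $V''$.
\end{proof}

\subsection{Products of networks}

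For $w\in N_r$ with $r\geq2$, and for $a_3,\dots,a_r\in P$, define $A\in\End P$ by
\[
\beta(x,Ay)=w(x,y,a_3,\dots,a_r).
\]
We call $A$ a \emph{slice} of $w$. The detection of direct sums through operators commuting with slices goes back to Harrison's centre of a form of higher degree \cite{H}.

\begin{lemma}\label{slices}
If $V$ is indecomposable, the slices of the elements of the $N_r$ with $r\geq3$ span $\End P$.
\end{lemma}

\begin{proof}
Let $\mathcal E$ be the span of all slices, with $r\geq2$. It is an algebra, since the product of slices of $w$ and $w'$ is a slice of the form obtained by joining $w$ and $w'$ along one pair of legs. It is stable under complex conjugation and under transposition with respect to $\beta$. The slice of $b_n$ is invertible on $P_n$ and zero on the other summand of $P$. Hence $\mathcal E$ contains the projections onto $P_1$ and $P_2$. In particular it is a unital $*$-algebra.

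We claim that its commutant consists of scalars. The commutant is spanned by its real symmetric and real skew-symmetric elements. Suppose that it contains a real symmetric operator which is not a scalar. Let $P'$ be one of its eigenspaces and $P''$ the $\beta$-orthogonal complement. Both spaces are real, nonzero and stable under $\mathcal E$, hence graded. We have $\beta(P',\mathcal EP'')=0$, so Proposition \ref{split} applies, contrary to our assumption on $V$.

Now let $J\neq0$ be a real skew-symmetric element of the commutant. Then $J^2$ is symmetric and nonzero, so it is a scalar and $J$ is invertible. For $w\in N_r$ we have $w(Jx,y,\dots)=-w(x,Jy,\dots)$, and the same holds for any pair of arguments. If $r\geq3$, then
\[
w(Jx,y,z,\dots)=-w(x,Jy,z,\dots)=w(x,y,Jz,\dots)=-w(Jx,y,z,\dots),
\]
so $w=0$. This contradicts Lemma \ref{gauss} and proves the claim.

By the double commutant theorem, $\mathcal E=\End P$. The slices with $r\geq3$ span a two-sided ideal of $\mathcal E$. It is nonzero by Lemma \ref{gauss}, so it is the whole algebra.
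\end{proof}

\begin{proposition}\label{product}
If $V$ is indecomposable, then $N_r\otimes N_{r'}\subset N_{r+r'}$ for all $r,r'\geq1$.
\end{proposition}

\begin{proof}
By means of $\beta\otimes\beta$, regard $4$-linear forms as operators on $P\otimes P$. Composition of operators is joining along two pairs of legs, so $N_4$ is closed under composition.

Let $w\in N_r$ with $r\geq3$. Joining $\bar w$ and $w$ along their last $r-2$ legs gives the element
\[
\sum_{i_3,\dots,i_r}\bar w(x,y,e_{i_3},\dots,e_{i_r})\,w(x',y',e_{i_3},\dots,e_{i_r})
\]
of $N_4$. As an operator it is positive semidefinite. Its kernel consists of the tensors annihilated by all the bilinear forms $w(\cdot,\cdot,a_3,\dots,a_r)$. By Lemma \ref{slices} these kernels have zero intersection as $w$ varies, so a finite sum of such operators is invertible. By the Cayley--Hamilton theorem, $N_4$ contains the identity operator, that is, the form $\beta(x,x')\beta(y,y')$.

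Now join one leg of an element $w\in N_r$ to the argument $x$ of this form, and one leg of an element $w'\in N_{r'}$ to the argument $y$. Up to the order of the arguments, the result is $w\otimes w'$.
\end{proof}

For forms $w$ and $w'$ with the same number of arguments, let $\langle w,w'\rangle$ be their complete contraction by means of $\xi$.

\begin{corollary}\label{pairing}
Let $V$ be indecomposable, and let $\tau_1,\tau_2\in H$ be arbitrary. There are integers $r_1,r_2\geq1$, a choice of $r_i$ distinct points on $X_{\tau_i}$, and a network $w$ with $r_1+r_2$ legs, such that
\[
\langle w,T_{\tau_1}\otimes T_{\tau_2}\rangle\neq0.
\]
Here $T_{\tau_i}$ is evaluated at the chosen points and restricted to $P$.
\end{corollary}

\begin{proof}
By Lemma \ref{nonzero}, (\ref{span}) and (\ref{ope}), we can choose $r_i$ and the points so that each $T_{\tau_i}$ is a nonzero form on $P$.

If $\chi(\tau)\neq0$, an $r$-point function $T_\tau$ is a linear combination of tensor products of cumulants. So it lies in $N_r$ by Proposition \ref{product}. By continuity this remains true at the zeros of $\chi$. Hence $t=T_{\tau_1}\otimes T_{\tau_2}$ lies in $N_{r_1+r_2}$, and so does $\bar t$.

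Attach a copy of $b$ to each argument of $\bar t$ by means of $\xi$. We obtain $t'\in N_{r_1+r_2}$ with
\[
\langle t',t\rangle=\sum_{i_1,i_2,\dots}|t(e_{i_1},e_{i_2},\dots)|^2>0.
\]
One of the networks of which $t'$ is a linear combination has the required property.
\end{proof}

\section{Irreducibility of partition functions for holomorphic VOAs}

In this section we show that a factorization of $Z_{V,G}$ with $G$ large contradicts Corollary \ref{pairing}. Theorems \ref{thmm1} and \ref{thmm2} will follow.

\subsection{Factors of a partition function}

\begin{lemma}\label{factors}
Let $G\geq3$, and suppose that the divisor of $Z_{V,G}$ on $\Mb_G$ is a sum $D+D'$ of nonzero effective divisors. Then there are multiplicative sequences $(F_g)_{g\leq G}$ and $(F'_g)_{g\leq G}$ of positive even weights such that $Z_{V,g}=F_gF'_g$ for $g\leq G$.
\end{lemma}

\begin{proof}
Write the class of $D$ as $k\lambda-\sum_in_i\delta_i$. We use the standard test curves \cite{HM}. For $1\leq i\leq G/2$, attach a fixed general curve of genus $i$ at a moving point of a fixed general curve of genus $G-i$. On this family $\delta_i$ has degree $2-2(G-i)\neq0$, while $\lambda$ and the other boundary classes have degree $0$. By multiplicativity, $Z_{V,G}$ has no zero on the family. Hence $n_i=0$.

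Next identify a moving point with a fixed point on a general curve of genus $G-1$. Here $\delta_0$ has degree $2-2G$, $\lambda$ has degree $0$, and again $Z_{V,G}$ has no zero. Hence $n_0=0$.

Thus $Z_{V,G}=F_GF'_G$, where $F_G$ and $F'_G$ are sections of $\lambda^k$ and $\lambda^{k'}$ with divisors $D$ and $D'$. If $k\leq0$, then $F_G^{c/2}Z_{V,G}^{-k}$ would be a nonzero regular function on $\Mb_G$ with a zero. So $k>0$. The involution of an elliptic tail acts by $-1$ on $\lambda$, so a form of odd weight vanishes on $\delta_1$. Since $Z_{V,G}$ does not, $k$ is even. The same holds for $k'$.

Define $F_g$ and $F'_g$ for $g<G$ by successive pull-backs to $\Mb_{g,2}$, ending with evaluation at the cusp of $\Mb_1$. Then $F_gF'_g=Z_{V,g}$. In particular $F_0F'_0=1$, and after rescaling we have $F_0=F'_0=1$. This gives condition (i) of Section 2.2.

It remains to check (ii). Let $f(x,y)$ be the pull-back of $F_g$ to $\Mb_{h,1}\times\Mb_{g-h,1}$. It divides $Z_{V,h}(x)Z_{V,g-h}(y)$. For general $y$, the divisor of $f(\cdot,y)$ is therefore one of the finitely many effective divisors bounded by that of $Z_{V,h}$. So $f(\cdot,y)$ lies on one of finitely many lines in $H^0(\Mb_h,\lambda^k)$. Since $\Mb_{g-h,1}$ is irreducible, $f=f_1\otimes f_2$ is a pure tensor.

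Let $x_0$ and $y_0$ be irreducible rational nodal curves. Repeated use of (i) gives $f(\cdot,y_0)=F_h$, $f(x_0,\cdot)=F_{g-h}$ and $f(x_0,y_0)=1$. Hence $f=F_h\otimes F_{g-h}$. The argument for $F'$ is the same.
\end{proof}

\subsection{A Leibniz rule}

Let $\Gamma$ be a diagram in which each edge has a type, $1$ or $2$. For each edge $e$ of type $2$, with ends $p$ and $p'$, add an edge $e^*$ with ends $p+s_e$ and $p'+s'_e$, where $s_e$ and $s'_e$ are small and nonzero. Call the new diagram $\Gamma^*$. Using square brackets for coefficients, define
\[
D_e=\begin{cases}
[\eps_e]&\text{if $e$ has type }1,\\[1mm]
[\eps_e^2\eps_{e^*}^0]-\frac12\operatorname{CT}\,[\eps_e\eps_{e^*}]&\text{if $e$ has type }2.
\end{cases}
\]
Here CT is the constant term of the Laurent expansion in $s_e$ and $s'_e$, that is, the average over two small circles. For a system $F$ defined up to the genus of $\Gamma^*$, put
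\[
F[\Gamma]=\Big(\prod_eD_e\Big)F_{\Gamma^*}.
\]
This number is multiplicative under disjoint union of diagrams. By (\ref{ope}) and (\ref{edge}), $S[\Gamma]$ is obtained by placing $T_{\tau_v}$ at each vertex and $\xi_n$ on each edge of type $n$, and contracting.

For a set $I$ of edges, let $\Gamma|I$ be the diagram with all the vertices of $\Gamma$ and only the edges in $I$. We write $I^c$ for the complementary set.

\begin{lemma}\label{leibniz}
For systems $F$ and $F'$ defined up to the genus of $\Gamma^*$,\[
(FF')[\Gamma]=\sum_IF[\Gamma|I]\,F'[\Gamma|I^c].
\]
\end{lemma}

\begin{proof}
Let $D_e^0$ be the operation of setting $\eps_e$ equal to $0$, and also $\eps_{e^*}$ if it is present. By (\ref{system}), this deletes $e$ and $e^*$. It suffices to prove
\begin{equation}\label{derivation}
D_e(FF')=(D_eF)(D_e^0F')+(D_e^0F)(D_eF')
\end{equation}
with the variables of all other edges as parameters, and to apply this to each edge in turn. For type $1$ it is clear.

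For type $2$, let $f_{ij}$ and $f'_{ij}$ be the coefficients of $\eps_e^i\eps_{e^*}^j$ in the two factors. The left side of (\ref{derivation}) minus the right side is
\[
f_{10}f'_{10}-\tfrac12\operatorname{CT}(f_{10}f'_{01}+f_{01}f'_{10}).
\]
By (\ref{system}), $f_{10}$ is independent of $s_e$ and $s'_e$, and $f_{01}$ is the same function evaluated at the ends $p+s_e$ and $p'+s'_e$. Thus $f_{01}$ is holomorphic at $s_e=s'_e=0$, with value $f_{10}$. The same holds for $f'$, so the expression vanishes.
\end{proof}

\begin{proposition}\label{vanish}
Let $w$ be a network with $r_1+r_2$ legs, where $r_1,r_2\geq1$. Let $\tau_1,\tau_2\in H$, and choose $r_i$ distinct points on $X_{\tau_i}$. There is an integer $G$, depending only on the graph of $w$, with the following property. If $S=FF'$ for systems defined up to genus $G$, and if $F(\tau_1)=F'(\tau_2)=0$, then
\[
\langle w,T_{\tau_1}\otimes T_{\tau_2}\rangle=0.
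\]
\end{proposition}

\begin{proof}
Attach the legs of $w$ to the chosen points on two new vertices carrying $\tau_1$ and $\tau_2$. This gives a diagram $\Gamma$ with typed edges. Call the vertices of $w$ \emph{inner}. Let $\pi=(\pi_v)$ be a choice, for each inner vertex $v$, of a partition of the half-edges at $v$. Form $\Gamma_\pi$ by replacing $v$ with one copy of $X_{\tau_v}$ for each block of $\pi_v$, carrying the points of that block. Let $G$ be the largest genus of the diagrams $\Gamma_\pi^*$ when all edges are given type $2$.

By (\ref{cumulant}),
\[
\langle w,T_{\tau_1}\otimes T_{\tau_2}\rangle=\sum_\pi S[\Gamma_\pi]\prod_v\mu(\pi_v)\chi(\tau_v)^{-|\pi_v|},
\]
the product being over the inner vertices. At these vertices $F(\tau_v)F'(\tau_v)=\chi(\tau_v)\neq0$. Put
\[
f_\pi(I)=F[\Gamma_\pi|I]\prod_vF(\tau_v)^{-|\pi_v|},
\]
and define $f'_\pi(I)$ in the same way from $F'$. Lemma \ref{leibniz} gives
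\begin{equation}\label{sum}
\langle w,T_{\tau_1}\otimes T_{\tau_2}\rangle=\sum_I\sum_\pi f_\pi(I)f'_\pi(I^c)\prod_v\mu(\pi_v).
\end{equation}

If $I$ is empty, then $f_\pi(I)=F(\tau_1)F(\tau_2)=0$. If $I^c$ is empty, then $f'_\pi(I^c)=F'(\tau_1)F'(\tau_2)=0$.

Suppose that neither set is empty. The network $w$ is connected, and every edge of $\Gamma$ has an end at an inner vertex. Hence some inner vertex $v$ meets both $I$ and $I^c$. An isolated copy of $X_{\tau_v}$ contributes a factor $F(\tau_v)$ to $F[\Gamma_\pi|I]$, and this cancels in $f_\pi(I)$. So $f_\pi(I)$ depends on $\pi_v$ only through its restriction to the half-edges of $I$. Likewise, $f'_\pi(I^c)$ depends only on its restriction to those of $I^c$.

Fix these two restrictions, with $m\geq1$ and $n\geq1$ blocks, and fix the partitions at the other vertices. A partition $\pi_v$ with the given restrictions is obtained by merging $j$ blocks of the first with $j$ blocks of the second, in pairs. The sum of $\mu(\pi_v)$ over all such $\pi_v$ is
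\[
\sum_j\binom mj\binom nj\,j!\,(-1)^{m+n-j-1}(m+n-j-1)!.
\]
Write $(x)_m=x(x-1)\cdots(x-m+1)$. This number is the coefficient of $x$ in
\[
\sum_j\binom mj\binom nj\,j!\,(x)_{m+n-j}=(x)_m(x)_n,
\]
so it is zero. Every $I$ therefore contributes zero to (\ref{sum}).
\end{proof}

\subsection{Proof of Theorem 1}

Let $V$ be indecomposable. Choose a set $\Sigma$ of representatives for the zeros of $\eta^c\chi$ in $H$ modulo $SL(2,\Z)$. It is finite. For each pair $(\tau_1,\tau_2)\in\Sigma\times\Sigma$, including the pairs with $\tau_1=\tau_2$, fix a network and points as in Corollary \ref{pairing}. Let $g_0\geq4$ be at least as large as each of the corresponding integers in Proposition \ref{vanish}.

Let $G\geq g_0$. The divisor of $Z_{V,G}$ on $\Mb_G$ is nonzero, since $\lambda^{c/2}$ is nontrivial, and it has no boundary component. Suppose that it is reducible or non-reduced. Lemma \ref{factors} gives a factorization $Z=FF'$ of systems defined up to genus $G$, and Proposition \ref{sewing} gives
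\[
S=F\cdot(F'/\rho).
\]
The functions $F(\tau)$ and $F'(\tau)$ are modular forms of positive weight on $SL(2,\Z)$ with constant term $1$. By the valence formula, each has a zero in $H$. Their product is $\eta^c\chi$, so there are $\tau_1,\tau_2\in\Sigma$ with
\[
F(\tau_1)=0,\qquad (F'/\rho)(\tau_2)=0.
\]
Proposition \ref{vanish} now contradicts our choice of network for $(\tau_1,\tau_2)$. This proves Theorem \ref{thmm1}.

\subsection{Proof of Theorem 2}

Take $g\geq4$ so large that Theorem \ref{thmm1} applies to every $V^i$. The components of the zero set of $Z_{V,g}$ in $\M_g$ are then the prime divisors of the forms $Z_{V^i,g}$. For $F$ as in (a), we can choose $m_i\geq0$ so that
\[
F\Big/\prod_iZ_{V^i,g}^{\,m_i}
\]
has neither zeros nor poles on $\M_g$. This quotient is a meromorphic section of some $\lambda^j$ on $\Mb_g$, with divisor supported on the boundary. Since $\lambda$ and the $\delta_i$ are linearly independent, $j=0$ and the divisor is zero. So the quotient is constant, which proves (a).

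If $F$ divides $Z_{V,g}$, a comparison of multiplicities shows that each $m_i$ may be chosen equal to $0$ or $1$. In the situation of (b) we therefore obtain, for every large $g$, a subset $I_g$ such that $F_g$ is a constant multiple of $\prod_{i\in I_g}Z_{V^i,g}$. Evaluation at a curve with rational components shows that the constant is $1$. Some subset $I$ equals $I_g$ for infinitely many $g$. With $U=\bigotimes_{i\in I}V^i$ we have $F_g=Z_{U,g}$ for these $g$, and hence for all $g$ by condition (i) of Section 2.2. This proves (b).

\section{Theta series on the moduli space of curves}

We finish by specializing to lattices. The VOA $V_L$ of a positive-definite even unimodular lattice is holomorphic \cite{D} and unitary \cite{DL}, and $V_{L\oplus M}\cong V_L\otimes V_M$.

\subsection{Indecomposable lattices}

\begin{lemma}\label{lattice}
If $L$ is indecomposable, then so is $V_L$.
\end{lemma}

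\begin{proof}
Suppose that $V_L=U\otimes U'$. The Lie algebra $(V_L)_1$ is the direct sum of the orthogonal ideals $U_1$ and $U'_1$. The abelian subalgebra $\frakh=L\otimes\C$ is its own centralizer, so it contains its projections to these ideals. Thus $\frakh=\frakh'\oplus\frakh''$ with $\frakh'\subset U_1$ and $\frakh''\subset U'_1$.

The set of weights of $\frakh$ on $V_L$ is $L$. It is also the product of the set of weights of $\frakh'$ on $U$ and that of $\frakh''$ on $U'$. Hence $L$ is the orthogonal sum of $L\cap\frakh'$ and $L\cap\frakh''$, and we may assume that $\frakh'=0$. The Virasoro element of $V_L$ lies in the subalgebra generated by $\frakh$, so it lies in $U'$. Therefore the Virasoro element of $U$ is zero, and $U=\C$.
\end{proof}

\subsection{Proof of Theorem 3}

Write $L$ and $M$ as orthogonal sums of indecomposable lattices. These summands are again even and unimodular. By Lemma \ref{lattice}, Proposition \ref{partition} and Theorem \ref{thmm1}, for large $g$ each summand $K$ defines a prime divisor $D_K$ on $\M_g$, namely the divisor of $\theta_K^{(g)}$. The divisor of $\theta_L^{(g)}$ is the sum of the $D_K$ over the summands of $L$, counted with multiplicity, and similarly for $M$. Part (a) follows.

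Suppose that $D_K=D_{K'}$. The argument of Section 4.4 shows that $K$ and $K'$ have the same rank and that $\theta_K^{(g)}=\theta_{K'}^{(g)}$ on $\M_g$. By \cite{CS}, the theta series of two non-isometric even unimodular lattices of the same rank differ on $\M_g$ for some $g$. By multiplicativity they then differ for all larger $g$. So, for large $g$, non-isometric summands define distinct prime divisors.

Consequently $\theta_L^{(g)}/\theta_M^{(g)}$ is holomorphic on $\M_g$ exactly when each indecomposable lattice occurs in $L$ at least as often as in $M$. By the uniqueness of the decomposition of a positive-definite lattice into indecomposable summands, this is (b). Under the hypothesis of (c), $D_M$ is not a component of the divisor of $\theta_L^{(g)}$, so a general point of $D_M$ is a curve of the required kind. This proves Theorem \ref{thmm3}.

\end{document}
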